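\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\verbal}[1]{\begin{minipage}[c]{.86\textwidth}#1\end{minipage}}

\begin{document}

\title[Supports in $k^I$ and product algebras]{Unions of supports in $k^I,$ and sharp bounds for homomorphic images of direct product algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 15A04, 17A01. Secondary: 03C20, 03E55, 13F30, 17B05.}
\keywords{subspaces of small codimension; ultrapowers; measurable cardinals; direct products of nonassociative algebras; valuation rings}

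\begin{abstract}
We show that over an infinite field $k,$ the supports of the elements of any subspace of $k^I$ of codimension $<2^{\card(k)}$ are closed under finite unions.

For $I$ infinite, write $\delta$ for the least dimension of a nonprincipal ultrapower $k^I/\U.$ This is $\card(k)^{\aleph_0}$ whenever $I$ is smaller than all uncountable measurable cardinals. We deduce that every subspace of $k^I$ of codimension $<\delta$ has an element with only finitely many zeroes. We also show that a homomorphism from a product $\prod_I A_i$ of nonassociative algebras onto an algebra $B$ of dimension $<\delta$ depends, up to a map into the annihilator of $B,$ on only finitely many coordinates. In both statements the bound $\delta$ is exact, for all $k$ and $I.$ This sharpens theorems of Bergman and Nahlus and of Bergman, and answers two questions of Bergman and Nahlus.

The corresponding bound is also determined for torsion-free algebras over all infinite valuation rings, and over all infinite integral domains of less than continuum cardinality.
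\end{abstract}
\maketitle

Bergman and Nahlus \cite[Theorem~9]{BN2} proved the above statement on algebras under any of three pairs of bounds on $\dim_k(B)$ and $\card(I).$ They obtained it by finding elements of cofinite support in kernels of linear maps $k^I\to V.$ In \cite[\S7]{BN2} they asked whether such elements still exist when $V$ is infinite-dimensional and $I$ is large, and whether their bound $\card(k)$ on $\dim_k(V)$ can be raised to $\card(k)^{\aleph_0}.$ Bergman \cite[Theorems~8 and~9]{B14} later relaxed the conditions on $I$ in the results on algebras, keeping the hypothesis that $\dim_k(B)$ is less than $\card(k)$ or less than $2^{\aleph_0}.$ He remarked that he saw no way to do the same for linear maps. (According to \cite[\S1]{B15}, F.~Maalouf has also strengthened some results of these papers. We have not seen his paper, and cannot rule out an overlap with~\S\ref{S.alg} below.)

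Here we find the exact bounds, for linear maps in Theorem~\ref{T.lin}, for algebras over fields in Theorem~\ref{T.main}, and for algebras over other rings in Proposition~\ref{P.rho} and Theorem~\ref{T.R}. The first of the two questions has a positive answer. The second has a positive answer for all $k$ if and only if there are no uncountable measurable cardinals (Corollary~\ref{C.iff}).

\section{Notation, and unions of supports}\label{S.union}

\begin{definition}\label{D.basic}
The letter $k$ denotes a field, and $R$ a commutative associative ring with~$1.$ Algebras over these need not be associative or unital. For an algebra $B$ we put $Z(B)=\{b\in B\mid bB=Bb=\{0\}\}.$

For $a$ in a direct product $A=\prod_I A_i,$ we put $\supp(a)=\{i\mid a_i\neq 0\},$ and call $I-\supp(a)$ the {\em zero-set} of $a.$ The elements of finite support form the subalgebra $A_\fin.$ For $J\subseteq I,$ we write $e_J$ for the characteristic function of $J,$ and regard $k^J$ as the subspace $e_J\,k^I$ of $k^I.$

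For an ultrafilter $\U$ on $I,$ the ultraproduct $A/\U$ is the quotient of $A$ by the ideal of elements whose zero-sets belong to $\U.$
\end{definition}

In this section $k$ may be finite. We shall consider vector spaces $V$ such that
\begin{equation}\label{d.small}
\verbal{$\dim_k(V)<2^{\card(k)}$ if $k$ is infinite, and $\dim_k(V)\leq\card(k)-2$ if $k$ is finite.}
\end{equation}
All our results on linear maps come from the following fact about functions $k\to k.$

\begin{lemma}\label{L.fix}
Let $W$ be a subspace of $k^k$ which contains the constant functions, and such that $V=k^k/W$ satisfies~\eqref{d.small}. Then some $\psi\in W$ has no fixed point.
\end{lemma}

\begin{proof}
Suppose $k$ is infinite. Then it has a proper additive subgroup $E$ with $\card(E)=\card(k).$ Indeed, if $k$ is infinite-dimensional over its prime field, we can take a hyperplane over that field. Otherwise $k$ is a number field, and we can take $\mathbb{Z}.$

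By~\eqref{d.small}, $\card(V)<2^{\card(E)},$ so two distinct subsets of $E$ have characteristic functions that are congruent modulo $W.$ Their difference is a nonzero $\varphi\in W$ with support in $E$ and values in $\{0,1,-1\}.$ Choose $z\in\supp(\varphi)$ and $t\in k-E,$ and let
\[
\psi\ =\ z+t\,\varphi\ \in\ W.
\]
If $\varphi(c)=0,$ then $\psi(c)=z\neq c.$ If $\varphi(c)\neq 0,$ then $c\in E,$ while $\psi(c)=z\pm t\notin E.$ So $\psi$ has no fixed point.

If $k$ is finite, then~\eqref{d.small} gives $\dim_k(W)\geq 2,$ so $W$ contains a function $\varphi$ with $\varphi(a)\neq\varphi(b)$ for some $a,b.$ Some linear combination $\psi_0$ of $\varphi$ and $1$ fixes both $a$ and $b.$ The map $c\mapsto c-\psi_0(c)$ is then not one-to-one, so it omits a value $z,$ and we can take $\psi=\psi_0+z.$
\end{proof}

This transfers to an index set of any size.

\begin{proposition}\label{P.union}
Let $I$ be any set, and $g:k^I\to V$ a linear map, where $V$ satisfies~\eqref{d.small}. Then for all $u\in\ker(g)$ and $y\in k^I,$ there exists $y'\in k^I$ such that
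\begin{equation}\label{d.union}
g(y')=g(y)\quad\mbox{and}\quad\supp(y')=\supp(u)\cup\supp(y).
\end{equation}
In particular, the supports of the elements of $\ker(g)$ are closed under finite unions.
\end{proposition}

\begin{proof}
Define a linear map $T:k^k\to k^I$ by letting $T(\varphi)_i=u_i\,\varphi(y_i/u_i)$ for $i\in\supp(u),$ and $T(\varphi)_i=0$ for other $i.$ Then $T(1)=u,$ so $W=\ker(gT)$ contains the constants. Since $k^k/W$ embeds in $V,$ Lemma~\ref{L.fix} gives a $\psi\in W$ without fixed points.

Let $y'=y-T(\psi).$ Then $g(y')=g(y),$ and $y'$ agrees with $y$ outside $\supp(u).$ For $i\in\supp(u),$ writing $c=y_i/u_i,$ we have $y'_i=u_i(c-\psi(c))\neq 0.$
\end{proof}

For a linear map $g$ on $k^I,$ let
\begin{equation}\label{d.Sg}
\verbal{$\Sigma(g)\ =$ the set of ultrafilters on $I$ which contain the zero-set of every element of $\ker(g).$}
\end{equation}
Each such ultrafilter restricts the supports of elements of $\ker(g).$ Under~\eqref{d.small} there are no other restrictions on how large those supports can be.

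\begin{corollary}\label{C.crit}
Let $g$ be as in Proposition~\ref{P.union}.

\textup{(i)} A set $J\subseteq I$ lies in the support of some element of $\ker(g)$ if and only if $J$ belongs to no member of $\Sigma(g).$

\textup{(ii)} The space $\ker(g)$ has an element of cofinite support if and only if every member of $\Sigma(g)$ is principal.
\end{corollary}

\begin{proof}
In both parts, ``only if'' is clear. By the proposition, the zero-sets of elements of $\ker(g)$ are closed under finite intersections. So if they all meet $J,$ some ultrafilter contains them all together with $J.$ Likewise, if they are all infinite, some ultrafilter contains them all together with all cofinite sets.
\end{proof}

Remark: For $J=I,$ part~(i) says that a subspace of $k^I$ of small codimension which contains no unit lies in a maximal ideal. This is a statement of Gleason--Kahane--\.{Z}elazko type. Compare Jarosz \cite{J} for closed subspaces of finite codimension in algebras of continuous functions, and Roitman and Sasane \cite{RS} for hyperplanes in algebras over fields. The bound in~\eqref{d.small} for finite $k$ is the one in \cite[Lemma~7]{BN2}, where finite-dimensional $V$ is treated by a different method.

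\section{The exact bound on $\dim_k(V)$}\label{S.lin}

From now on $k$ and $I$ are infinite, and ``measurable'' means ``uncountable measurable''. Recall that an ultrafilter $\U$ on $I$ is $\kappa$-complete if and only if every partition of $I$ into fewer than $\kappa$ sets has a member in $\U.$ For uncountable $\kappa,$ the set $I$ carries a nonprincipal $\kappa$-complete ultrafilter if and only if there is a measurable cardinal $\mu$ with $\kappa\leq\mu\leq\card(I)$ \cite[\S4.2]{CK}. ``Countably complete'' means $\aleph_1$-complete.

We shall use three more standard observations. First, if $\U$ is not countably complete, there is a map $\nu:I\to\omega$ with no fiber in $\U,$ and composition with $\nu$ gives
\begin{equation}\label{d.nu}
\verbal{a unital $R$-algebra homomorphism $R^\omega\to R^I/\U$ which annihilates all sequences of finite support.}
\end{equation}
Second, for every infinite set $X,$
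\begin{equation}\label{d.tree}
\verbal{$X^\omega$ contains $\card(X)^{\aleph_0}$ sequences, any two of which agree in only finitely many places.}
\end{equation}
To get these, code the finite sequences from $X$ by distinct elements of $X,$ and associate to each $c\in X^\omega$ the sequence of codes of its initial segments. Third (cf.\ \cite[proof of Lemma~3]{B14}),
\begin{equation}\label{d.disj}
\verbal{if $\Sigma$ is an infinite set of ultrafilters on $I,$ there are pairwise disjoint sets $J_0,J_1,\ldots\subseteq I,$ each belonging to some member of $\Sigma.$}
\end{equation}
Indeed, a set belonging to infinitely many members of $\Sigma$ can be split into a part belonging to at least one and a part belonging to infinitely many, and we can repeat this with the second part.

The next lemma collects known facts (cf.\ \cite[\S15]{BN1}, the last section of \cite{B14}, and \cite[\S4.3]{CK}). We include the proof, since we shall adapt it in~\S\ref{S.R}.

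\begin{lemma}\label{L.dim}
Let $\U$ be an ultrafilter on $I.$

\textup{(i)} If $\U$ is $\card(k)^+$-complete, then $\dim_k(k^I/\U)=1.$

\textup{(ii)} Otherwise, $\dim_k(k^I/\U)=\card(k^I/\U)\geq\card(k).$

\textup{(iii)} If $\U$ is not countably complete, then $\dim_k(k^I/\U)\geq\card(k)^{\aleph_0},$ with equality if $\U$ contains a countable set.
\end{lemma}

\begin{proof}
The ultrafilter $\U$ is $\card(k)^+$-complete precisely when every element of $k^I$ is constant on a member of $\U.$ This gives~(i).

In case~(ii), take an element constant on no member of $\U.$ Since a nonzero polynomial has finitely many roots, its image $t$ in the field $k^I/\U$ is transcendental over $k.$ The elements $(t-c)^{-1}$ $(c\in k)$ are thus linearly independent. So the dimension is at least $\card(k),$ and therefore equals the cardinality.

In case~(iii), the map~\eqref{d.nu} sends each sequence with only finitely many zeroes to a unit. Hence it is one-to-one on a family as in~\eqref{d.tree}, and $\card(k^I/\U)\geq\card(k)^{\aleph_0}.$ The reverse inequality is clear if $\U$ contains a countable set. Now apply~(ii).
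\end{proof}

Let us define
\begin{equation}\label{d.delta}
\delta(k,I)\ =\ \min\,\{\dim_k(k^I/\U)\mid\U\mbox{ a nonprincipal ultrafilter on }I\}.
\end{equation}
Some nonprincipal ultrafilter on $I$ contains a countable set, so the lemma and the facts recalled above give

\begin{corollary}\label{C.delta}
We always have $\delta(k,I)\leq\card(k)^{\aleph_0}\leq 2^{\card(k)}.$ Moreover:

\textup{(i)} If $\card(I)$ is less than every measurable cardinal, then $\delta(k,I)=\card(k)^{\aleph_0}.$

\textup{(ii)} If $\card(I)$ is less than every measurable cardinal $>\card(k),$ then $\delta(k,I)\geq\card(k).$

\textup{(iii)} If $\card(k)<\mu\leq\card(I)$ for some measurable $\mu,$ then $\delta(k,I)=1.$\qed
\end{corollary}

Note that the hypotheses of~(i) and~(ii) coincide unless the field $k$ is itself at least as large as a measurable cardinal.

\begin{theorem}\label{T.lin}
Let $g:k^I\to V$ be a linear map, with $k$ and $I$ infinite.

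\textup{(i)} If $\dim_k(V)<\delta(k,I),$ then $\ker(g)$ has an element of cofinite support. More precisely, the union $J$ of the supports of all elements of $\ker(g)$ is cofinite, and every element of $g(k^J)$ has a preimage with support exactly $J.$

\textup{(ii)} There exists a map $g$ with $\dim_k(V)=\delta(k,I)$ whose kernel has no element of cofinite support.

\textup{(iii)} If $\dim_k(V)<\card(k)^{\aleph_0},$ then, whatever the size of $I,$ there are finitely many countably complete ultrafilters on $I$ such that a subset of $I$ lies in the support of an element of $\ker(g)$ if and only if it belongs to none of them.
\end{theorem}

\begin{proof}
If $\U\in\Sigma(g),$ then $k^I/\U$ is a quotient of $k^I/\ker(g).$ Hence
\begin{equation}\label{d.leqV}
\dim_k(k^I/\U)\ \leq\ \dim_k(V)\quad\mbox{for all }\U\in\Sigma(g).
\end{equation}
Also, in~(i) and~(iii), $V$ satisfies~\eqref{d.small}, by Corollary~\ref{C.delta}.

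(i): By~\eqref{d.leqV}, all members of $\Sigma(g)$ are principal, so Corollary~\ref{C.crit}(ii) gives a $u\in\ker(g)$ with finite zero-set. Take $u$ with as few zeroes as possible. Since the supports of elements of $\ker(g)$ are closed under finite unions, $\supp(u)=J.$ The last assertion is now~\eqref{d.union}, for $y\in k^J.$

(ii): Take the map $k^I\to k^I/\U,$ where $\U$ attains the minimum in~\eqref{d.delta}.

(iii): By~\eqref{d.leqV} and Lemma~\ref{L.dim}(iii), all members of $\Sigma(g)$ are countably complete. By Corollary~\ref{C.crit}(i), it remains to show that $\Sigma(g)$ is finite. If not, take sets $J_n$ as in~\eqref{d.disj}. The sets $\bigcup_{m\geq n}J_m$ $(n\in\omega),$ together with the zero-sets of the elements of $\ker(g),$ have the finite intersection property, since any finitely many of them lie in a common member of $\Sigma(g).$ An ultrafilter containing all these sets belongs to $\Sigma(g)$ and is not countably complete, a contradiction.
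\end{proof}

For example, every subspace of $\mathbb{Q}^{\mathbb{R}}$ of countable codimension contains a function with only finitely many zeroes. The results of \cite{BN2} allow infinite codimension only when $\card(I)\leq\card(k).$

\section{Homomorphisms on product algebras}\label{S.alg}

Theorem~\ref{T.lin}(i) and \cite[Lemma~2]{BN2} already give $B=f(A_\fin)+Z(B)$ for a surjection $f:\prod_I A_i\to B$ with $\dim_k(B)<\delta(k,I).$ We shall argue directly instead, in a way that works over any base ring. So let $f:A=\prod_I A_i\to B$ be a surjective homomorphism of $R$-algebras, and let
\[
h:\ A\ \to\ C\ =\ B/Z(B)
\]
be the induced map.

\begin{definition}\label{D.tame}
We call $f$ {\em tame} if $f=f_1+f_0,$ where $f_1$ is an algebra homomorphism factoring through the projection of $A$ to a finite subproduct, and $f_0$ is an algebra homomorphism with values in $Z(B).$
\end{definition}

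The ring $R^I$ acts on $A$ componentwise. If $f(a)\in Z(B),$ then for $u\in R^I$ and $x\in A$ we have $f(ua)f(x)=f(a)f(ux)=0,$ and similarly $f(x)f(ua)=0.$ So $\ker(h)$ is an $R^I$-submodule, and $C$ becomes an $R^I$-module in such a way that $h$ is $R^I$-linear. (This is a case of \cite[Proposition~9]{BN1}.)

For an ultrafilter $\U$ on $I,$ put
\begin{equation}\label{d.CU}
C_\U\ =\ C\,/\,\{c\in C\mid e_J\,c=0\mbox{ for some }J\in\U\}.
\end{equation}
This is annihilated by every element of $R^I$ whose zero-set is in $\U,$ so it is a module over $R^I/\U.$ Let $\Sigma_f$ be the set of those $\U$ for which $C_\U\neq\{0\}.$ The following criterion, which is close in spirit to \cite[\S\S1--2]{B14}, involves no hypothesis on the size of $B$ or $I.$

\begin{proposition}\label{P.Sf}
\textup{(i)} If $\Sigma_f$ consists of finitely many ultrafilters $\U_1,\dots,\U_n,$ then $h$ factors through $A\to A/\U_1\times\dots\times A/\U_n.$

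\textup{(ii)} If all members of $\Sigma_f$ are countably complete, then $\Sigma_f$ is finite.

\textup{(iii)} The following are equivalent: $f$ is tame; $B=f(A_\fin)+Z(B);$ all members of $\Sigma_f$ are principal.
\end{proposition}

\begin{proof}
We first show:
\begin{equation}\label{d.ext}
\verbal{Let $c\in C,$ and let $\G$ be a nonempty family of subsets of $I,$ closed under finite intersections, with $e_J\,c\neq 0$ for all $J\in\G.$ Then $c$ has nonzero image in $C_\U$ for some $\U\supseteq\G.$}
\end{equation}
The sets $J'$ with $e_{J'}c=c$ form a filter. Each of them meets each $J\in\G,$ because $e_{J\cap J'}\,c=e_J\,c\neq 0.$ So some ultrafilter $\U$ contains both that filter and $\G.$ If $e_J\,c=0,$ then $e_{I-J}\,c=c,$ so $J\notin\U.$ This proves~\eqref{d.ext}.

(i): If $a\in A$ has zero image in each $A/\U_m,$ then $h(a)$ has zero image in every $C_\U.$ By~\eqref{d.ext} with $\G=\{I\},$ we get $h(a)=0.$ Moreover $A\to\prod_m A/\U_m$ is surjective, since finitely many distinct ultrafilters contain pairwise disjoint sets. The factorization follows.

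(ii): Suppose $\Sigma_f$ is infinite, and take sets $J_n$ as in~\eqref{d.disj}. For each $n$ there is an $a^{(n)}\in A$ with $e_{J_n}h(a^{(n)})\neq 0.$ Choose $a\in A$ agreeing with $a^{(n)}$ on $J_n$ for every $n.$ Then $e_{J_n}h(a)\neq 0$ for all $n,$ so~\eqref{d.ext} applies to $c=h(a)$ and the sets $\bigcup_{m\geq n}J_m.$ These have empty intersection, so the resulting member of $\Sigma_f$ is not countably complete.

(iii): If $f$ is tame, with $f_1$ depending only on the coordinates in a finite set $F,$ then $f(a)-f(e_Fa)\in Z(B)$ for all $a.$ Hence $B=f(A_\fin)+Z(B).$

If that equality holds, each element of $C$ is annihilated by $e_J$ for some cofinite $J.$ So $C_\U=\{0\}$ for every nonprincipal $\U.$

Finally, if all members of $\Sigma_f$ are principal, then by~(ii) and~(i), $h$ factors through the subproduct indexed by a finite set $F.$ The homomorphisms $f_1(a)=f(e_Fa)$ and $f_0(a)=f(e_{I-F}\,a)$ then show that $f$ is tame.
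\end{proof}

\begin{theorem}\label{T.main}
Let $k$ and $I$ be infinite, and let $f:A=\prod_I A_i\to B$ be a surjective homomorphism of $k$-algebras.

\textup{(i)} If $\dim_k(B)<\delta(k,I),$ then $f$ is tame, and $B=f(A_\fin)+Z(B).$ In particular, this is so if
\[
\dim_k(B)\ <\ \card(k)^{\aleph_0}
\]
and $\card(I)$ is less than every measurable cardinal.

\textup{(ii)} For every $k$ and $I,$ there exists such an $f$ with $\dim_k(B)=\delta(k,I)$ which is not tame.

\textup{(iii)} If $\dim_k(B)<\card(k)^{\aleph_0},$ then, whatever the size of $I,$ the map $A\to B/Z(B)$ factors through $A/\U_1\times\dots\times A/\U_n$ for finitely many countably complete ultrafilters $\U_m,$ each satisfying $\dim_k(k^I/\U_m)\leq\dim_k(B).$
\end{theorem}

\begin{proof}
For $\U\in\Sigma_f,$ the quotient $C_\U$ of $B$ is a nonzero vector space over the field $k^I/\U,$ so $\dim_k(k^I/\U)\leq\dim_k(B).$ In case~(i), this makes every member of $\Sigma_f$ principal. In case~(iii), by Lemma~\ref{L.dim}(iii), it makes every member countably complete. Both assertions now follow from Proposition~\ref{P.Sf} and Corollary~\ref{C.delta}.

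For~(ii), take $f:k^I\to B=k^I/\U,$ with $\U$ attaining the minimum in~\eqref{d.delta}. Here $f(A_\fin)=Z(B)=\{0\}\neq B.$
\end{proof}

By Corollary~\ref{C.delta}, part~(i) contains all three cases of \cite[Theorem~9]{BN2}. Part~(iii) contains the factorizations of \cite[Theorem~8]{B14}, since for $\dim_k(B)<\card(k),$ Lemma~\ref{L.dim}(ii) makes the $\U_m$ $\card(k)^+$-complete. The bound $\card(k)^{\aleph_0}$ is strictly larger than the bound $\max(\card(k),2^{\aleph_0})$ of that theorem when, for instance, $\card(k)$ exceeds the continuum and has countable cofinality.

\section{Consequences for Lie algebras}\label{S.Lie}

The deductions made in \cite[\S5]{BN2} now apply in the full range.

\begin{corollary}\label{C.Lie}
Let $f:\prod_I L_i\to B$ be a surjective homomorphism of Lie algebras over the infinite field $k,$ with $\dim_k(B)<\delta(k,I).$

\textup{(i)} If every $L_i$ is solvable, or every $L_i$ is nilpotent, then $B$ has the same property.

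\textup{(ii)} If $\mathrm{char}(k)\neq 2,3$ and every $L_i$ is finite-dimensional and simple, then $f$ is the projection to a finite subproduct, followed by an isomorphism.
\end{corollary}

\begin{proof}
Since $f$ is tame, $B=Z(B)+\sum_{i\in F}f(L_i)$ for some finite $F.$ The summands centralize one another, which gives~(i).

In case~(ii), every element of every $L_i$ is a sum of two brackets, by \cite[Theorem~26]{BN1}. Hence $B=[B,B]=\sum_{i\in F}f(L_i).$ So $f$ maps the product of some of the $L_i$ $(i\in F)$ isomorphically onto $B.$ Thus $Z(B)=\{0\}.$ The image of the complementary subproduct of $\prod_I L_i$ is central, and is therefore zero.
\end{proof}

Thus, in these characteristics, a homomorphic image of a countable product of finite-dimensional simple Lie algebras has dimension either finite or exactly $\card(k)^{\aleph_0}.$

\section{Valuation rings, and other integral domains}\label{S.R}

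In this section $R$ is an infinite integral domain with field of fractions $K,$ and $\rk(M)=\dim_K(M\otimes_R K)$ for an $R$-module $M.$ ``Torsion-free'' always refers to $R.$ We generalize~\eqref{d.delta} by letting
\begin{equation}\label{d.rho}
\verbal{$\rho(R,I)\ =$ the least rank of a nonzero torsion-free factor ring of $R^I/\U,$ as $\U$ ranges over the nonprincipal ultrafilters on $I.$}
\end{equation}
The ring $R^I/\U$ is itself torsion-free. So, taking $\U$ to contain a countable set, we see that $\rho(R,I)\leq\card(R)^{\aleph_0}.$

\begin{proposition}\label{P.rho}
Let $f:\prod_I A_i\to B$ be a surjective homomorphism of $R$-algebras, with $B$ torsion-free. Then for each $\U\in\Sigma_f,$ the ring $R^I/\U$ has a nonzero torsion-free factor ring of rank $\leq\rk(B).$

Hence $f$ is tame if $\rk(B)<\rho(R,I).$ On the other hand, there exists such an $f$ with $\rk(B)=\rho(R,I)$ which is not tame.
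\end{proposition}

\begin{proof}
Let $0\neq r\in R.$ Since $B$ is torsion-free, $rb\in Z(B)$ implies $b\in Z(B),$ so $C$ is torsion-free. Hence $e_J\,rc=0$ implies $e_J\,c=0,$ so $C_\U$ is torsion-free. Any nonzero cyclic $R^I/\U$-submodule of $C_\U$ is therefore isomorphic to a factor ring of the required sort. The second assertion follows by Proposition~\ref{P.Sf}(iii).

For the last, take the map from $R^I$ onto a ring $B$ attaining the minimum in~\eqref{d.rho}. It annihilates all elements of finite support, and $Z(B)=\{0\}$ because $B$ is unital.
\end{proof}

We want to compute $\rho(R,I).$ In view of~\eqref{d.nu}, we consider the following situation.
\begin{equation}\label{d.phi}
\verbal{$S$ is a nonzero torsion-free factor ring of $R^\omega,$ and the factor map $\varphi:R^\omega\to S$ annihilates all sequences of finite support.}
\end{equation}
Then $R\subseteq S\subseteq S\otimes_R K,$ and we have
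\begin{equation}\label{d.div}
\verbal{if all but finitely many terms of $x\in R^\omega$ divide a fixed nonzero $a\in R,$ then $\varphi(x)$ is a unit of $S\otimes_R K,$ and in particular is nonzero,}
\end{equation}
because $\varphi(x)$ then divides $a$ in $S.$

We can produce many elements of $S$ by using $\varphi$ to sum series, a device familiar from the theory of slender groups.

\begin{lemma}\label{L.series}
Assume~\eqref{d.phi}. For each $n\in\omega,$ let $b_n$ be a nonzero element of $R,$ and $T_n$ a subset of $R$ whose elements are pairwise incongruent modulo $b_nS.$ Then $\card(S)\geq\prod_n\card(T_n).$
\end{lemma}

\begin{proof}
For $c\in\prod_n T_n,$ let $s_c\in S$ be the image under $\varphi$ of the sequence of partial sums of
\[
c_0+b_0\,c_1+b_0b_1\,c_2+\cdots.
\]
If $c$ and $c'$ first differ at $n,$ then $s_c-s_{c'}=b_0\cdots b_{n-1}(c_n-c'_n+b_nw)$ for some $w\in S.$ The last factor is nonzero by hypothesis. Since $S$ is torsion-free, $s_c\neq s_{c'}.$
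\end{proof}

Let us call $R$ {\em exceptional} if it is a discrete valuation ring with finite residue field. In that case we write $\widehat{R}$ for its completion.

\begin{lemma}\label{L.val}
Assume~\eqref{d.phi}, with $R$ a valuation ring. Then $\rk(S)\geq\card(R)^{\aleph_0}$ if $R$ is not exceptional, and $\rk(S)\geq\rk(\widehat{R})$ if it is.
\end{lemma}

\begin{proof}
Let $v$ be the valuation and $\m$ the maximal ideal of $R.$ We first show that
\begin{equation}\label{d.cardS}
\card(S)\ \geq\ \card(R)^{\aleph_0}.
\end{equation}
If every countable family of nonzero elements of $R$ has a nonzero common multiple, then by~\eqref{d.div}, $\varphi$ is one-to-one on a family of sequences as in~\eqref{d.tree}, and~\eqref{d.cardS} follows.

Otherwise, there are nonzero $b_n\in R$ with $\bigcap_n b_nR=\{0\},$ so that $R$ embeds in $\prod_n R/b_nR.$ Reindexing so that each $b_n$ is repeated infinitely often, we get $\prod_n\card(R/b_nR)\geq\card(R)^{\aleph_0}.$ Now if $c\in R-b_nR,$ then $v(c)<v(b_n).$ So for any $w\in R^\omega,$ all terms of $c-b_nw$ have valuation $v(c),$ and $\varphi(c-b_nw)\neq 0$ by~\eqref{d.div}. That is, $c\notin b_nS.$ We can therefore apply Lemma~\ref{L.series} with $T_n$ a set of coset representatives for $R/b_nR,$ and again get~\eqref{d.cardS}.

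Suppose $R$ is not exceptional. Then $R/a\m$ is infinite for some nonzero $a\in R.$ For otherwise the residue field would be finite, so that $R$ would not be a field, and every nonzero ideal would have finite index, so that $R$ would be Noetherian; that is, $R$ would be exceptional.

Choose $t_0,t_1,\ldots\in R$ pairwise incongruent modulo $a\m,$ so that $v(t_m-t_n)\leq v(a)$ for $m\neq n,$ and let $t=\varphi((t_m)).$ Let $p\in R[X]$ be nonzero, of degree $d$ and leading coefficient $r,$ and extend $v$ to a splitting field of $p.$ For each root $\alpha$ of $p,$ at most one $m$ satisfies $v(t_m-\alpha)>v(a).$ Hence $v(p(t_m))\leq v(ra^d)$ for all but finitely many $m.$ By~\eqref{d.div}, $p(t)$ is a unit of $S\otimes_R K.$

Thus the $K$-algebra $S\otimes_R K$ contains a copy of the field $K(X).$ As in Lemma~\ref{L.dim}(ii), its dimension is at least $\card(K),$ and so equals its cardinality. By~\eqref{d.cardS}, this gives the first assertion.

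Finally, suppose $R$ is exceptional, and let $Q\subseteq R^\omega$ be the ring of Cauchy sequences. A member of $Q$ with nonzero limit in $\widehat{R}$ has eventually constant finite valuation, so by~\eqref{d.div} it is not in $\ker(\varphi).$ Hence the surjection $Q\to\widehat{R}$ factors through $\varphi(Q)\subseteq S,$ and $\rk(S)\geq\rk(\widehat{R}).$
\end{proof}

For small rings, no valuation is needed.

\begin{lemma}\label{L.ctbl}
Assume~\eqref{d.phi}, with $\card(R)<2^{\aleph_0}.$ Then $\rk(S)\geq 2^{\aleph_0}=\card(R)^{\aleph_0}.$
\end{lemma}

\begin{proof}
If $R$ is algebraic over a finite field, it is a field, and Lemma~\ref{L.val} applies. So assume that $R$ contains a subring $D$ isomorphic to $\mathbb{Z}$ or to some $\mathbb{F}_p[X].$ The rings $D$ and $S'=\varphi(D^\omega)$ again satisfy~\eqref{d.phi}. Since $\card(S)\leq\max(\card(R),\rk(S)),$ it suffices to prove that $\card(S')\geq 2^{\aleph_0}.$

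If some nonzero $b\in D$ is not invertible in $S',$ this follows from Lemma~\ref{L.series}, with all $b_n=b$ and all $T_n=\{0,1\}.$

Suppose, then, that every nonzero element of $D$ is invertible in $S'.$ Let $F$ be the quotient of $S'$ by a maximal ideal. Then $D$ embeds in $F,$ so $F$ is infinite. Take a nonzero nonunit $b$ of $D,$ and a $y\in D^\omega$ with $\varphi(1-by)=0.$ Every $1-by_m$ is nonzero, so $F$ is a homomorphic image of the product of the finite rings $D/(1-by_m)D.$

That product is a product of finite local rings, and the product of their maximal ideals lies in its Jacobson radical. So $F$ is a homomorphic image of a product of finite fields $F_j,$ and is hence an ultraproduct of these. Since $F$ is infinite, the numbers $q_j=\card(F_j)$ tend to infinity along the ultrafilter. Following a standard argument, identify $F_j$ as a set with $\{0,\dots,q_j-1\}.$ The elements $(\lfloor\alpha q_j\rfloor)_j,$ for real $\alpha\in[0,1),$ then have distinct images in $F.$ So $\card(S')\geq\card(F)\geq 2^{\aleph_0}.$
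\end{proof}

\begin{theorem}\label{T.R}
Let $R$ be an infinite integral domain which is a valuation ring or has cardinality $<2^{\aleph_0}.$ Put $\lambda=\rk(\widehat{R})$ if $R$ is exceptional, and $\lambda=\card(R)^{\aleph_0}$ otherwise. Let $f:A=\prod_I A_i\to B$ be a surjective homomorphism of $R$-algebras, with $B$ torsion-free.

\textup{(i)} If $\rk(B)<\lambda,$ then $A\to B/Z(B)$ factors through the product of finitely many ultraproducts of the $A_i$ with respect to countably complete ultrafilters. If, moreover, $\card(I)$ is less than every measurable cardinal, then $f$ is tame.

\textup{(ii)} For every infinite $I,$ there exists such an $f$ with $\rk(B)=\lambda$ which is not tame.

Thus $\rho(R,I)=\lambda$ whenever $\card(I)$ is less than every measurable cardinal.
\end{theorem}

\begin{proof}
Suppose $\U$ is not countably complete. By~\eqref{d.nu}, every nonzero torsion-free factor ring of $R^I/\U$ contains a ring $S$ as in~\eqref{d.phi}. By Lemmas~\ref{L.val} and~\ref{L.ctbl}, it therefore has rank $\geq\lambda.$ So if $\rk(B)<\lambda,$ Proposition~\ref{P.rho} shows that all members of $\Sigma_f$ are countably complete, and Proposition~\ref{P.Sf} gives~(i).

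For~(ii), let $\U$ be a nonprincipal ultrafilter containing a countable set. If $R$ is not exceptional, take $R^I\to B=R^I/\U.$ The rank of $B$ is at least $\lambda$ by the preceding paragraph, and at most $\lambda$ by cardinality. If $R$ is exceptional, then $\widehat{R}$ is compact, so as in \cite[Lemma~15]{BN2}, taking limits along $\U$ gives a homomorphism $R^I\to B=\widehat{R}.$ This is surjective, since every element of $\widehat{R}$ is the limit of a sequence from $R.$ In both cases $f(A_\fin)=Z(B)=\{0\}\neq B.$
\end{proof}

In \cite[Theorem~14]{BN2} and \cite[Theorem~9]{B14}, $R$ is a valuation ring with infinite residue field $k,$ and the rank of $B$ must be less than $\card(k)$ or $2^{\aleph_0}.$ The theorem shows that, for $I$ below the measurable cardinals, the true bound depends on $\card(R),$ which may be arbitrarily large for a given $k.$ It also shows that a finite residue field can lower the bound only when $R$ is a discrete valuation ring. The case $R=\mathbb{Z}$ covers all homomorphisms from products of rings onto torsion-free rings of less than continuum rank.

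\section{Are the remaining hypotheses needed?}\label{S.further}

The bound~\eqref{d.small} in Proposition~\ref{P.union} cannot be raised. The example given for finite fields at the end of \cite[\S3]{BN2} shows this for infinite fields as well. Let $I\subseteq k^2$ contain exactly one nonzero vector from each line through the origin, and let $W\subseteq k^I$ consist of the restrictions of the linear forms. Every element of $W$ has a zero, although the supports of the two coordinate forms cover $I.$ The codimension of $W$ is at most $\card(k^I)=2^{\card(k)},$ and so, by the proposition, is equal to that cardinal.

Next, it is observed in \cite[\S7]{BN2} that a result like Theorem~\ref{T.lin}(i) requires two things: that $\dim_k(V)<\card(k)^{\aleph_0},$ and that $\card(I)$ be less than every measurable cardinal $>\card(k).$ We have seen that these conditions are also sufficient if $k$ is smaller than every measurable cardinal. For larger fields they need not be, which is why we defined $\delta(k,I)$ by ultrapowers.

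\begin{lemma}\label{L.meas}
If $\mu=\card(I)$ is measurable, there is a field $k$ with $\card(k)>\mu$ and
\[
\delta(k,I)\ =\ \card(k)\ <\ \card(k)^{\aleph_0}.
\]
\end{lemma}

\begin{proof}
Let $\kappa_0=\mu,$ $\kappa_{n+1}=2^{\kappa_n},$ and $\kappa=\sup_n\kappa_n.$ By K\"onig's theorem, $\kappa<\kappa^{\aleph_0}.$ Let $k$ be a field of cardinality $\kappa,$ and write it as a union of subsets $X_n$ of cardinality $\kappa_n.$

Take a nonprincipal countably complete ultrafilter $\U$ on $I.$ Each element of $k^I$ agrees on a member of $\U$ with an element of some $X_n^I.$ Hence
\[
\card(k^I/\U)\ \leq\ \sum\nolimits_n\kappa_n^{\,\mu}\ \leq\ \sum\nolimits_n\kappa_{n+1}\ =\ \kappa.
\]
So $\delta(k,I)\leq\kappa.$ The reverse inequality is Corollary~\ref{C.delta}(ii).
\end{proof}

Together with Corollary~\ref{C.delta}(i) and parts~(i) and~(ii) of Theorems~\ref{T.lin} and~\ref{T.main}, this gives

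\begin{corollary}\label{C.iff}
The following are equivalent, where $k$ ranges over infinite fields, and $I$ over infinite sets with $\card(I)\leq\card(k).$

\textup{(i)} Every linear map from $k^I$ to a space of dimension $<\card(k)^{\aleph_0}$ has an element of cofinite support in its kernel.

\textup{(ii)} Every homomorphism from an $I$-indexed product of $k$-algebras onto an algebra of dimension $<\card(k)^{\aleph_0}$ is tame.

\textup{(iii)} There is no measurable cardinal.\qed
\end{corollary}

Finally, Proposition~\ref{P.rho} shows that $\rho(R,I)$ is the exact bound over every infinite integral domain, but we have evaluated it only for the rings of Theorem~\ref{T.R}. It can be as small as~$1,$ as it is for the $p$-adic integers. We do not know whether $\rho(R,\omega)=\card(R)^{\aleph_0}$ for every infinite domain with $\card(R)<\card(R)^{\aleph_0}.$

\end{document}
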